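# Superelliptic Galois images via braids and reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman gave local conditions on a polynomial $f$ over the $r$th cyclotomic field which force the jacobian of $y^r=f(x)$ to have large mod $\ell$ Galois image outside an explicit finite set of primes. We give a short proof of this theorem. The inertia groups are read off from one computation with Burau matrices, and the group theory is reduced directly to Dickson's theorem on $\mathrm{PGL}_2$. We also point out a gap in one case of the original primitivity argument and give two ways around it.

## 1 Introduction

Fix an odd prime $r$ and a primitive $r$th root of unity $\zeta$, and put $K=\mathbb Q(\zeta)$. Let $f\in\mathbb Z[\zeta][x]$ be monic and squarefree, of degree $d\ge 12$ divisible by $2r$. Let $J$ be the jacobian of
$$C\colon y^r=f(x),$$
and put $n=2\dim J/(r-1)=d-2$. For a prime $\ell\neq r$ of residue degree $i$ in $K$, the image of $\rho_\ell\colon G_K\to\operatorname{Aut}(J[\ell])$ is called *large* if it contains
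$$\mathrm{SL}_n(\ell^i)^{\frac{r-1}{2i}}\quad(i\text{ odd}),\qquad\qquad \mathrm{SU}_n(\ell^{i/2})^{\frac{r-1}{i}}\quad(i\text{ even}).$$

For hyperelliptic curves, Anni and V. Dokchitser [AD] obtained large images from local conditions attached to Goldbach decompositions of the degree. Goodman [Goo] extended their strategy to odd $r$. We reprove his main theorem.

**Theorem 1.1** ($\subseteq$ Theorem 6.2)**.** *Suppose there are primes $q_1<q_2<q_3<d$ with $d=q_1+q_2$. If $r>23$, suppose also that $K$ has odd class number and $d=q_3+1$. If the coefficients of $f$ satisfy certain congruence conditions, then $\rho_\ell(G_K)$ is large for every $\ell$ outside an explicit finite set.*

As in [Goo], the conditions include one at each prime dividing the discriminant of $f$. We do not revisit the computation of determinants which gives exact images there.

The original proof computes inertia through $\Delta_v$-regular models [Dok] and Néron component groups. It then uses Aschbacher's theorem, results resting on the classification of finite simple groups, and the automorphism groups of the classical groups. Goodman notes that the classification of groups generated by transvections [ZS] would suffice in place of his analysis of maximal subgroups. Recent work on the geometric monodromy of cyclic covers likewise quotes that classification [Nes] or its analogue for pseudo-reflections [Rai]. We use none of these tools. There are two changes.

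* **Inertia.** Replacing a uniformiser by a variable turns a generator of inertia into a braid which rotates some of the roots. This braid acts on homology as a scalar times a cyclic shift. The comparison is the one used by Hasson and Yelton [HY], and the action is the Burau representation [McM].
* **Generation.** The image contains a reflection of order $2r\geq 6$. Two such reflections with non-orthogonal roots produce all the reflections of the plane they span, and a short induction produces the rest. The statement is a case of known classifications (see [Wag] and [Rai, §4]). Our proof is a finite-field version of the rank two reduction of Carlson and Toledo [CT, §7]. The same plane computation separates the primes above $\ell$.

Irreducibility, and the reduction of primitivity to unramified extensions of $K$, follow the strategy of [AD] and [Goo].

The detailed form of the theorem in [Goo, §7] lists the exceptional primes. We obtain that list under the same hypotheses, **except in one subcase**: when primitivity is to be deduced from the parity of the class number and $\gcd(q_1-1,q_2-1)$ is not a power of $2$. There the original argument has a gap (Remark 6.3), and we do not recover the printed list. Instead we prove Theorem 1.1 in this subcase in two ways. One keeps Goodman's conditions and lengthens the list, and needs no hypothesis on the class number. The other keeps the short list and replaces one auxiliary prime by two.

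Section 2 describes the hermitian structure on $J[\ell]$, and Section 3 contains the group theory. Section 4 computes inertia groups, and Section 5 applies the result to irreducibility and primitivity. Section 6 states and proves the precise theorem.

## 2 Mod $\lambda$ representations

From now on $\ell\ne r$ is a prime with $\ell>n/2$, so that $\ell\geq7$. Let $A=\mathbb Z[\zeta]/\ell$, with the involution $\bar\zeta=\zeta^{-1}$. If $t$ generates $\langle\zeta\rangle$, then $1\pm t$ are units of $A$.

The automorphism $(x,y)\mapsto(x,\zeta y)$ makes $J[\ell]$ an $A$-module, free of rank $n$ by Lemma 4.2. Since it comes from an automorphism of $C$, it preserves the Weil pairing $\langle\,,\rangle$. The rule
$$\operatorname{Tr}_{A/\mathbb F_\ell}\bigl((\zeta-\zeta^{-1})\,a\,h(x,y)\bigr)=\langle ax,y\rangle\qquad(a\in A)$$
therefore defines a nondegenerate hermitian form $h$ on $J[\ell]$. The group $G_K$ acts $A$-linearly and multiplies $h$ by the cyclotomic character.

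Write $A=\prod_j E_j$, with one factor $\mathbb Z[\zeta]/(\lambda\cap\bar\lambda)$ for each set $\{\lambda,\bar\lambda\}$ of primes above $\ell$. Decompose $J[\ell]=\bigoplus_j M_j$ accordingly.

* If $i$ is even, there are $(r-1)/i$ factors $E_j=\mathbb F_{\ell^i}$, and $\mathrm{SU}(M_j)=\mathrm{SU}_n(\ell^{i/2})$.
* If $i$ is odd, there are $(r-1)/2i$ factors $E_j=\mathbb F_{\ell^i}\times\mathbb F_{\ell^i}$. The form puts $J[\lambda]$ and $J[\bar\lambda]$ in duality, so $\mathrm{SU}(M_j)=\mathrm{SL}(J[\lambda])=\mathrm{SL}_n(\ell^i)$.

In both cases our aim is to show that $\rho_\ell(G_K)\supseteq\prod_j\mathrm{SU}(M_j)$.

## 3 Group theory

### 3.1 Unitary groups and reflections

Let $F$ be a finite field of characteristic $\ell\geq7$. Let $E$ be its quadratic extension or $F\times F$, with the nontrivial involution over $F$. Let $M$ be a free $E$-module of rank $n\geq3$ with a nondegenerate hermitian form $h$, linear in the first variable. Fix a maximal ideal $\lambda$ of $E$.

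Fix also $\mu\in E$ of order at least $6$, with $\mu\bar\mu=1$ and $E=\mathbb F_\ell[\mu]$. Then $\mu-1$ is a unit and $F=\mathbb F_\ell[\mu+\mu^{-1}]$. A vector $x$ is *anisotropic* if $h(x,x)\neq0$. It then defines the *reflection*
$$s_x(y)=y+(\mu-1)\frac{h(y,x)}{h(x,x)}\,x .$$
We have $s_{cx}=s_x$ for $c\in E^\times$, and $gs_xg^{-1}=s_{gx}$ for every similitude $g$.

We use the following classical facts. See [Gro] for the first two and [DDT, Theorem 2.47] for the third.

* **(T)** Every anisotropic vector is a unit multiple of a vector with $h(x,x)=1$. In rank at least $2$, $\mathrm{SU}$ is transitive on such vectors. In rank $2$, $\mathrm{SU}\cong\mathrm{SL}_2(F)$.
* **(S)** $\mathrm{SU}(M)$ is perfect, and simple modulo scalars. A subgroup of $\mathrm U(M)$ normalised by $\mathrm{SU}(M)$ either consists of scalars or contains $\mathrm{SU}(M)$.
* **(D)** (Dickson.) A finite subgroup of $\mathrm{PGL}_2(\overline{\mathbb F}_\ell)$ with no fixed point on $\mathbb P^1$ is dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$, or conjugate to $\mathrm{PSL}_2(F')$ or $\mathrm{PGL}_2(F')$ for a finite field $F'$.

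### 3.2 Groups generated by reflections

In this subsection $N\leq\mathrm U(M)$ is generated by reflections and acts irreducibly on $M/\lambda M$. Let $P$ be the set of anisotropic $x$ with $s_x\in N$. It is stable under $N$ and $E^\times$. Call a submodule *full* if all its anisotropic vectors lie in $P$.

**Lemma 3.1.** *If $x,y\in P$ and $h(x,y)$ is a unit, then $L=Ex+Ey$ is full.*

*Proof.* Rescale $y$ so that $y=x+z$ with $z\perp x$. Let $\Gamma$ be the group induced on $L$ by $\langle s_x,s_y\rangle$. It suffices to show that $\Gamma$ is transitive on the anisotropic vectors of $L$ modulo units.

Suppose $h(z,z)=0$. Modulo units, the anisotropic vectors are the $x+w$ with $w\in Ez$. On these, $s_x$ and $s_y$ act by
$$w\mapsto\mu^{-1}w,\qquad w\mapsto\mu^{-1}w+(1-\mu^{-1})z. \tag{1}$$
The translations induced by $\Gamma$ form an additive group which contains $(1-\mu^{-1})z$ and is stable under $\mu$. Since $E=\mathbb F_\ell[\mu]$, this group is all of $Ez$.

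Suppose $h(z,z)\ne0$. Then $L$ is free and nondegenerate of rank $2$, and $\Gamma$ embeds in $\mathrm{GL}(L/\lambda L)$. The eigenlines of $s_x$ are spanned by $x$ and $z$. Those of $s_y$ are spanned by $x+z$ and $h(z,z)x-h(x,x)z$. So $\Gamma$ has no fixed point on $\mathbb P^1$.

The projective image of $\Gamma$ is generated by two elements of order at least $6$, so it is not dihedral, $A_4$, $S_4$ or $A_5$. By (D) it is conjugate to $\mathrm{PSL}_2(F')$ or $\mathrm{PGL}_2(F')$. The field $F'$ contains $\operatorname{tr}(s_x)^2/\det(s_x)=\mu+2+\mu^{-1}$, hence contains $F$. Thus $[\Gamma,\Gamma]$ has index at most $2$ in the perfect group $\mathrm{SU}(L)\cong \mathrm{SL}_2(F)$, and so equals it. Now apply (T). ∎

**Lemma 3.2.** *If $W\neq M$ is a submodule meeting $P$, there is $e\in P\smallsetminus W$ with $h(W,e)=E$.*

*Proof.* For $x,y\in P$ write $x\to y$ if $h(x,y)\notin\lambda$. The vectors reachable from a given $x$ span a nonzero $N$-stable subspace of $M/\lambda M$, hence the whole space. Every $y\in P$ therefore receives an arrow from one of them, so the graph is strongly connected. If $\bar\lambda\neq\lambda$, then $M/\bar\lambda M$ is dual to $M/\lambda M$ and so is irreducible too. In all cases $P$ spans $M$, and $P\not\subseteq W$.

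Take a shortest path $x_0\to x_1\to\dots\to x_{m+1}$ with $m\geq1$, with its ends in $W$ and its other vertices outside $W$. Suppose $m\geq2$. By minimality there is no arrow from $P\cap W$ to $x_2$, and none from $x_1$ to $x_3$. Put
$$y=s_{x_2}(x_1)=x_1+cx_2\in P,\qquad c\notin\lambda .$$
Then $x_0\to y\to x_3$. Also $h(y,x_2)=\mu h(x_1,x_2)$ gives $y\to x_2$, so $y\notin W$. This shortens the path.

Hence $m=1$. For $e=x_1$, the ideal $h(W,e)$ contains $h(x_0,e)\notin\lambda$ and $h(x_2,e)\notin\bar\lambda$, so it is $E$. ∎

**Theorem 3.3.** *$N$ contains $\mathrm{SU}(M)$.*

*Proof.* Consider conditions on $c\in E$ of the form "$u+cu'$ is anisotropic" with $u,u'\in M$, or "$a+ca'$ is a unit" with $a,a'\in E$. Each says that some function $\alpha+\beta c+\bar\beta\bar c+\gamma c\bar c$ does not vanish. *If each of at most five such conditions can be met, then they can be met together.* Indeed, if $E$ is a field, each excludes at most $|F|+1$ values, and $5(|F|+1)<|F|^2$. If $E=F\times F$, the product of the functions is a nonzero polynomial of degree at most $5<|F|$ in each coordinate.

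For $x\in P$ the module $Ex$ is full. Let $W$ be maximal among the full submodules meeting $P$, and suppose $W\ne M$. Take $e$ as in Lemma 3.2. Choose $w_0\in P\cap W$ and $w_1\in W$ with $h(w_1,e)=1$. Some $y=w_0+cw_1$ is anisotropic with $h(y,e)$ a unit, and then $y\in P$.

Let $x=w+ae$, with $w\in W$, be any anisotropic vector of $W+Ee$. For $c\in E$ put
$$z=y+cx=(y+cw)+cae .$$
Choose $c$ so that $c$, $h(y+cw,e)$ and $h(z,y)$ are units, and $y+cw$ and $z$ are anisotropic. This is possible because the first condition holds at $c=1$ and the other four hold at $c=0$.

Since $W$ is full, $y+cw\in P$. Lemma 3.1 for the pair $(y+cw,e)$ gives $z\in P$. The same lemma for $(z,y)$ gives $x=c^{-1}(z-y)\in P$. So $W+Ee$ is full, a contradiction.

Thus $N$ contains every reflection and is normal in $\mathrm U(M)$. Now apply (S). ∎

### 3.3 Products of unitary groups

Return to $J[\ell]=\bigoplus M_j$, and let $\mu=-t$ for a generator $t$ of $\langle\zeta\rangle$. Its image in each $E_j$ has order $2r$ and satisfies the assumptions of §3.1. Let $\phi_j\in\mathbb F_\ell[X]$ be the minimal polynomial of this image, which is also that of its inverse. Since $A=\mathbb F_\ell[\mu]$, the $\phi_j$ are pairwise coprime. They are also prime to $X-1$.

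**Theorem 3.4.** *Let $N\le\prod_j\mathrm U(M_j)$ be generated by elements which act as a reflection on every $M_j$. If $N$ is irreducible on $J[\lambda]$ for every $\lambda\mid\ell$, then $N\supseteq\prod_j\mathrm{SU}(M_j)$.*

*Proof.* By Theorem 3.3, the image of $N$ on $M_j$ contains $\mathrm{SU}(M_j)$. Let $Z_j\trianglelefteq N$ consist of the elements which are scalar on $M_j$. We claim that $Z_k\not\subseteq Z_j$ for $k\neq j$.

Granting this, (S) shows that the image of $Z_k$ on $M_j$ contains $\mathrm{SU}(M_j)$. So does the image of $[Z_k,Z_k]$, which is trivial on $M_k$. The iterated commutator of these normal subgroups over all $k\ne j$ has the same property, and is trivial on every such $M_k$. The theorem follows. (This step is the argument of Ribet's lemma [Rib].)

Suppose then that $Z_k\subseteq Z_j$. If the inclusion were strict, the image of $Z_j$ on $M_k$ would contain $\mathrm{SU}(M_k)$, and $N/Z_j$ would be abelian. So $Z_k=Z_j$.

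Choose an anisotropic $x\in M_j$ and a nonzero $z\in x^\perp$ with $h(z,z)=0$. By (T), there are conjugates $a,b\in N$ of a generator which act on $M_j$ as $s_x$ and $s_{x+z}$. As $n\geq3$, the group $\langle a,b\rangle$ fixes a nonzero vector in every $J[\lambda]$, so it induces no nontrivial scalars. It therefore has the same kernel on $M_j$ and on $M_k$. Let $\Gamma$ be the common quotient, and put $Q=[\Gamma,\Gamma]$.

The group $Q$ is trivial on the successive quotients of $0\subset E_jz\subset E_jx+E_jz\subset M_j$, so it is an $\ell$-group. By (1) it maps onto the translation group $E_jz$. There conjugation by $a$ acts as $\mu^{-1}$, and so is annihilated by $\phi_j$.

Now view $Q$ inside $\operatorname{End}_{E_k}(M_k)$. Since $a$ is a reflection on $M_k$, conjugation by $a$ on this ring is annihilated by $(X-1)\phi_k$. The $\mathbb F_\ell$-span $I$ of $\{u-1:u\in Q\}$ is a nilpotent ring. The successive quotients of the filtration $Q\cap(1+I^m)$ embed $a$-equivariantly in the groups $I^m/I^{m+1}$.

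The image of this filtration in $E_jz$ has successive quotients annihilated by both $\phi_j$ and $(X-1)\phi_k$. Hence $z=0$, a contradiction. ∎

## 4 Computing inertia groups

For a prime $v$ of $K$, write $\mathrm Nv$ for its norm and $I_v\subset D_v$ for inertia and decomposition groups. We also write $v$ for the valuation on $\overline K_v$ with $v(K_v^\times)=\mathbb Z$.

**Definition 4.1.** Let $v\nmid r$. Suppose that, after translating $x$ by an element of $\mathcal O_v$, the roots of $f$ are nonzero and satisfy
$$v(\alpha-\beta)=\min(v(\alpha),v(\beta))\qquad(\alpha\neq\beta). \tag{2}$$

* Let $q<d$ be prime. Then $f$ has *type $(q)$* at $v$ if $q$ roots have a common valuation $\nu/q>0$ and the others are units.
* Let $q\neq q'$ be primes with $q+q'=d$, so that neither is $r$. Then $f$ has *type $(q,q')$* at $v$ if $q$ roots have valuation $\nu/q$ and the others have valuation $\nu'/q'$, where $\nu/q>\nu'/q'>0$.

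Here $\nu$ and $\nu'$ are integers. The type is *minimal* if $\nu=1$, respectively $\nu=\nu'=1$.

Write $f=\sum a_jx^j$ and let $\varpi$ be a uniformiser at $v$. To a side of the Newton polygon starting at $j_0$, attach the *side polynomial* $\sum a_j\varpi^{-v(a_j)}x^{j-j_0} \bmod v$, summed over the points on that side. Its roots are the residues of $\alpha/\varpi^{v(\alpha)}$ for the corresponding roots $\alpha$ of $f$. So (2) says that the side polynomials are separable. In particular, a minimal type is imposed by a congruence modulo $v^3$.

We first recall the Burau representation.

**Lemma 4.2.** *Let $X$ be the complex curve $y^r=\prod_j(x-b_j)$, with $b_1<\dots<b_d$ real. For some generator $t$ of $\langle\zeta\rangle$, the $A$-module $H=H_1(X,\mathbb F_\ell)$ has generators $e_1,\dots,e_{d-1}$ and the single relation $\sum_j(1-t^j)e_j=0$. In particular $e_1,\dots,e_{d-2}$ is a basis.*

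*Let $\sigma_j$ be the half twist exchanging $b_j$ and $b_{j+1}$, lifted to be the identity away from a neighbourhood of $[b_j,b_{j+1}]$. It acts by*
$$e_{j-1}\mapsto e_{j-1}+te_j,\qquad e_j\mapsto-te_j,\qquad e_{j+1}\mapsto e_j+e_{j+1},$$
*and fixes the other generators.*

*Proof.* Cut $\mathbb P^1$ along $[b_1,b_d]$. As $r\mid d$, this decomposes $X$ into $d$ vertices, $r(d-1)$ edges and $r$ sheets. Fix a sheet, and let $e_j$ be its upper edge over $[b_j,b_{j+1}]$. The lower edge is $t^je_j$, where $t$ is the monodromy around one branch point.

We have $\mathbb F_\ell[\mathbb Z/r]=\mathbb F_\ell\times A$. The invariant part of the chain complex computes $H_1(\mathbb P^1)=0$. The $A$-part is $A\to A^{d-1}\to0$, which gives the presentation.

The twist drags the start of $e_{j+1}$ through the upper half plane, adding $e_j$. It drags the end of $t^{j-1}e_{j-1}$ through the lower half plane, adding $t^je_j$. It reverses $[b_j,b_{j+1}]$, and the factor $-t$ is then forced by invariance of the boundary of the sheet. ∎

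For $2\le q<d$, the braid $\delta=\sigma_1\cdots\sigma_{q-1}$ is the rotation through $2\pi/q$ of $q$ points placed on a circle. Put $e_0=-(e_1+\dots+e_{q-1})$. Lemma 4.2 gives
$$\delta e_j=te_{j+1}\ \ (0\leq j\leq q-2),\qquad \delta e_{q-1}=te_0,\qquad \delta e_q=e_q-e_0,\qquad \delta e_j=e_j\ \ (j>q). \tag{3}$$
So on $\langle e_1,\dots,e_{q-1}\rangle$, $\delta$ is $t$ times the companion matrix of $1+X+\dots+X^{q-1}$, and it is trivial on the quotient. The rotation $\delta'=\sigma_{q+1}\cdots\sigma_{d-1}$ of the other points acts in the same way on $\langle e_{q+1},\dots,e_{d-1}\rangle$.

**Proposition 4.3.** *Let $f$ have type $(q)$ or $(q,q')$ at $v\nmid\ell$. Then $I_v$ acts tamely on $J[\ell]$. Under a suitable $A$-linear identification $J[\ell]\cong H$, its image is generated by*
$$\tau=\delta^\nu,\qquad\text{respectively}\qquad\tau=\eta\,\delta^\nu\delta'^{-\nu'}\quad\text{with }\eta\in\langle\zeta\rangle.$$

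*Proof.* Let $R$ be the completed maximal unramified extension of $\mathcal O_v$, and $p$ its residue characteristic. Put
$$\tilde f(x,T)=\sum_{a_j\neq0}a_j\,(T/\varpi)^{v(a_j)}x^j\in R[T][x],\qquad\text{so that }\tilde f(x,\varpi)=f.$$
The $T$-adic Newton polygon of $\tilde f$ is the Newton polygon of $f$. Its side polynomials lift those of $f$, so they are separable. Hence (2) holds $T$-adically for $\tilde f$, and
$$\operatorname{disc}\tilde f=T^{v(\operatorname{disc}f)}u(T),\qquad u\in R[T].$$
Setting $T=\varpi$ shows that $u(\varpi)$ is a unit. So $u\in R[[T]]^\times$, and $y^r=\tilde f$ defines a smooth proper curve over $S=\operatorname{Spec}R[[T]][1/T]$. The $\ell$-torsion of its jacobian is finite étale over $S$.

By Abhyankar's lemma [SGA1, XIII, 5.3], the connected finite étale covers of $S$ are obtained by adjoining $T^{1/e}$ with $p\nmid e$. (Tameness along $T=0$ is automatic, as $R$ has characteristic $0$.) These covers stay connected on setting $T=\varpi$. They also stay connected over $\mathbb C((T))$, for any embedding $R\subset\mathbb C$. So $I_v$ and the absolute Galois group of $\mathbb C((T))$ both surject onto $\pi_1(S)$. Hence $\rho_\ell(I_v)$ has order prime to $p$ and is generated by the topological monodromy around $T=0$.

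For small complex $T$, the roots of $\tilde f$ are $cT^{v(\alpha)}(1+o(1))$, where $c$ runs over the roots of the side polynomials. The leading terms are distinct, so they trace the same braid as the roots. As $T$ circles $0$, the $q$ smallest leading terms turn through $2\pi\nu/q$. If $q\nmid\nu$, their side polynomial is a binomial and they form a regular $q$-gon. If $q\mid\nu$, they make $\nu/q$ full turns. Either way their braid is $\delta^\nu$.

In type $(q)$ the other leading terms are constant. The points above $\infty$ are fixed because $\tilde f$ is monic, so the monodromy is $\delta^\nu$. In type $(q,q')$ the other roots turn through $-2\pi\nu'/q'$ in a disjoint disc around $\infty$. The mapping class on the sphere is then $\delta^\nu\delta'^{-\nu'}$, and its lift is determined up to a deck transformation $\eta$. ∎

**Corollary 4.4.** *Let $\tau$ be as above and $\lambda\mid\ell$. Let $\omega$ and $\omega'$ run over the roots in $\overline{\mathbb F}_\ell$ of $1+\dots+X^{q-1}$ and $1+\dots+X^{q'-1}$, with multiplicity.*

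1. *In type $(q)$, the eigenvalues of $\tau$ on $J[\lambda]$ are the $(t\omega)^\nu$, together with $n-q+1$ eigenvalues $1$. In type $(q,q')$ they are the $\eta(t\omega)^\nu$ and the $\eta(t\omega')^{-\nu'}$.*
2. *In minimal type $(2)$, $\tau$ acts on every $M_j$ as a reflection with $\mu=-t$.*
3. *In minimal type $(r)$, the element $u=\tau^r$ satisfies $(u-1)^2=0$ and is nontrivial on $J[\lambda]$.*

*Proof.* (1) This follows from (3). In type $(q,q')$ the coefficient $1-t^q$ in the relation is a unit, so $H=\langle e_1,\dots,e_{q-1}\rangle\oplus\langle e_{q+1},\dots,e_{d-1}\rangle$. Each rotation is trivial on the other's summand.

(2) Here $\tau e_1=-te_1$, and $\tau$ is trivial on $H/Ae_1$. As $1+t$ is a unit, $H=Ae_1\oplus\ker(\tau-1)$. Inertia at $v\nmid\ell$ preserves $h$, so the sum is orthogonal.

(3) The element $\delta^r$ is trivial on $\langle e_1,\dots,e_{r-1}\rangle$ and on the quotient. Moreover
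$$\delta^re_r-e_r=-\sum_{j=0}^{r-1}t^je_j=\sum_{j=1}^{r-1}(1-t^j)e_j,$$
which is nonzero modulo $\lambda$. ∎

At the prime $\pi=1-\zeta$ we use Goodman's change of variables.

**Lemma 4.5.** *Suppose $a_0\equiv\pi^{d-r}\pmod{\pi^d}$, that $\pi^{d-j}\mid a_j$ for $0<j<d$, and that $\pi^2\nmid a_{d-1}$. Then $C$ has good reduction at $\pi$.*

*Proof.* Put $s=d/r$, $x=\pi X$ and $y=\pi^s(Y+\pi^{-1})$. Divide the equation by $\pi^d$ and subtract $\pi^{-r}$. Since $r/\pi^{r-1}$ is a unit, the result is integral and reduces to
$$Y^r+u'Y=X^d+uX^{d-1}+\cdots,\qquad uu'\neq0 .$$
This affine curve is smooth. In the chart $Z=1/X$, $W=YZ^s$ it becomes $W^r+u'WZ^{(r-1)s}=1+uZ+\cdots$, which is smooth along $Z=0$. ∎

## 5 Consequences of the local conditions

We now impose the following hypotheses.

* **(Bad)** At every prime $v$ of $K$, either $J$ is semistable or $f$ has one of the types in Definition 4.1.
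* **(Ref)** $f$ has minimal type $(2)$ at a prime $\mathfrak p_3$, and minimal type $(r)$ at a prime $\mathfrak p_4$.
* **(Irr)** $f$ has minimal type $(q_3)$ at a prime $\mathfrak p_2$ whose norm is a primitive root modulo $q_3$. Moreover, either $q_3=d-1$ or the following holds:

 $(*)$ $d=q_1+q_2$ with primes $q_1<q_2<q_3$, and $f$ has minimal type $(q_1,q_2)$ at a prime $\mathfrak p_1$ whose norm is a primitive root modulo $q_1$ and $q_2$.

Call $\ell$ *admissible* if $\ell>n/2$, if $J$ is semistable at the primes above $\ell$, and if $\ell$ differs from $r$, from those of $q_1,q_2,q_3$ in use, and from the residue characteristics of the named primes $\mathfrak p$, including those named in Theorem 6.2. Fix an admissible $\ell$ and a prime $\lambda\mid\ell$, and put $V=J[\lambda]\otimes_{\mathbb Z[\zeta]/\lambda}\overline{\mathbb F}_\ell$.

### 5.1 Irreducibility

Suppose $q\neq r,\ell$ is an entry of a minimal type at $v\nmid\ell$. By Corollary 4.4(1), an element $g\in\rho_\ell(I_v)$ of order $q$ has every primitive $q$th root of unity as a simple eigenvalue on $V$. Call the corresponding $q-1$ eigenlines the *$q$-lines* at $v$.

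Frobenius conjugates $g$ to $g^{\mathrm Nv}$. If $\mathrm Nv\equiv1\pmod q$, it fixes each $q$-line. If $\mathrm Nv$ is a primitive root modulo $q$, it permutes them in one cycle, and they span an irreducible $D_v$-module.

**Proposition 5.1.** *$V$ is irreducible.*

*Proof.* The prime $\mathfrak p_2$ shows that $V$ has a composition factor of dimension at least $q_3-1$. This suffices if $q_3=d-1$. Under $(*)$, $V$ is the sum of two irreducible $D_{\mathfrak p_1}$-modules, of dimensions $q_1-1$ and $q_2-1$. If $V$ were reducible, these would be the dimensions of its composition factors. Both are smaller than $q_3-1$. ∎

### 5.2 Primitivity

Let $s$ be the reflection given by Corollary 4.4(2) at $\mathfrak p_3$. As in [Hal], we consider its normal closure $N$ in $\rho_\ell(G_K)$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_k$ is the sum of its $N$-isotypic components, and $G_K$ permutes these transitively. Call them *blocks*, and put $m=\dim V_j=n/k$.

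**Lemma 5.2.** *If $k=1$ for every $\lambda\mid\ell$, then $\rho_\ell(G_K)$ is large.*

*Proof.* As $s-1$ has rank one on $V$, an isotypic $N$-module $V$ has multiplicity one. So $N$ is irreducible on every $J[\lambda]$, and Theorem 3.4 applies. ∎

**Proposition 5.3.** *We have $k\leq n/2$, and the action $G_K\to S_k$ on the blocks is everywhere unramified.*

*Proof.* Let $u$ be given by Corollary 4.4(3) at $\mathfrak p_4$. Suppose $m=1$, and let $x$ span a block. As $u$ has odd order, the vectors $x,ux,u^2x$ lie in one block or in three different blocks. The relation $u^2x-2ux+x=0$ excludes the latter, so $ux=x$. Then $u=1$ on $V$, which is false.

Hence $m\geq2$ and $k\leq n/2<\ell$. In particular, elements of $\ell$-power order fix every block. Now let $v$ be a prime of $K$.

*Case 1: $v\nmid\ell$ and $J$ is semistable at $v$.* Inertia is unipotent [SGA7, IX, 3.5], so it fixes every block.

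*Case 2: $v\nmid\ell$ and $f$ has a type at $v$.* Suppose $\tau$ moves a block. Then so does a power $g$ of $\tau$ whose order on $V$ is a power of a prime $c\neq\ell$. By Corollary 4.4(1), the eigenvalues of $\tau$ have squarefree order, so $g$ has order $c$. Since $g$ permutes $c$ blocks cyclically, every $c$th root of unity is an eigenvalue of $g$ of multiplicity at least $m\geq2$.

This contradicts Corollary 4.4(1). If $c$ is $q$ or $q'$, the eigenvalues of $g$ other than $1$ are simple. Otherwise $c=r\geq3$, and $g$ has at most two distinct eigenvalues.

*Case 3: $v\mid\ell$.* Identify the characters of tame inertia with $\mathbb Z_{(\ell)}/\mathbb Z$, so that the fundamental characters of level $e$ become $\ell^j/(\ell^e-1)$ for $0\le j<e$ [Ser, §1.7]. The extension $K_v/\mathbb Q_\ell$ is unramified and $J$ is semistable. So every character in the semisimplification of $V|_{I_v}$ is a product of the fundamental characters of one level, with exponents $0$ or $1$ ([Ray, Corollaire 3.4.4] with [SGA7, IX]). All these characters thus lie in the arc $[0,\frac1{\ell-1}]$ of $\mathbb R/\mathbb Z$.

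Wild inertia fixes the blocks, so $I_v$ permutes them through a cyclic group. Suppose it has an orbit of length $c>1$. The sum of the blocks in this orbit is an induced module, isomorphic to its twist by a character of order $c$. The arc then contains a coset of $\frac1c\mathbb Z/\mathbb Z$. This is impossible, as its length is less than $\frac12$. ∎

**Corollary 5.4.** *Let $q\neq r,\ell$ be an entry of a minimal type at $v\nmid\ell$. Each $q$-line lies in a block. If $\mathrm Nv$ is a primitive root modulo $q$, the blocks containing $q$-lines form one cycle of Frobenius. Its length $a$ divides $q-1$ and satisfies $am\geq q-1$.*

*Proof.* The $q$-lines belong to simple eigenvalues of an element which fixes every block. In the second assertion, Frobenius permutes these $q-1$ independent lines in one cycle. ∎

## 6 Galois images

We keep the hypotheses (Bad), (Ref) and (Irr). Let $L$ be the compositum of the unramified extensions of $K$ of degree at most $n/2$. It is a finite Galois extension of $K$, by Hermite's theorem. For a prime $w\nmid r\operatorname{disc}f$, use the $r$th power residue symbol to define
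$$a_w=1+\sum_{x\bmod w}\Bigl(\frac{f(x)}{w}\Bigr)_r\in\mathbb Z[\zeta].$$

**Lemma 6.1.** *Every conjugacy class of $\operatorname{Gal}(L/K)$ is the Frobenius class of a prime $w$ with $a_w\ne0$.*

*Proof.* If $f$ has $z$ roots modulo $w$, then $a_w\equiv1+\mathrm Nw-z\equiv2-z\pmod\pi$. By Chebotarev's theorem, it suffices to lift each element of $\operatorname{Gal}(L/K)$ to some $\gamma\in G_K$ whose number of fixed roots is not $2$ modulo $r$.

Suppose a given lift $\gamma$ fails. Then it fixes at least two roots. The Newton polygons in (Irr) show that $f$ has an irreducible factor of degree at least $d-1$, so $\gamma$ fixes a root $\alpha$ of this factor. Inertia at $\mathfrak p_3$ contains an element which acts on the roots as a transposition. Some conjugate $\sigma$ of it moves $\alpha$. Then $\gamma\sigma$ agrees with $\gamma$ on $L$, and fixes one or two fewer roots. ∎

Choose one such $w$ for each class, and put $B=\prod_w \mathrm Nw\cdot|\mathrm N_{K/\mathbb Q}(a_w)|$. This is a positive integer, found by a finite computation and independent of $\ell$.

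**Theorem 6.2.** *Assume (Bad), (Ref) and (Irr), and let $\ell$ be admissible. Then $\rho_\ell(G_K)$ is large in each of the following cases.*

* **(a)** *$r\leq19$.*
* **(b)** *$r=23$, or $r=31$ and GRH holds. Moreover $f$ has minimal type $(q_0)$ at a prime $\mathfrak p_0$ whose norm is a primitive root modulo $q_0$, where $d/2<q_0<d$ and $q_0\equiv2\pmod 3$.*
* **(c)** *$K$ has odd class number, $q_3=d-1$, $(*)$ holds, and $\gcd(q_1-1,q_2-1)$ is a power of $2$.*
* **(d)** *$K$ has odd class number, $q_3=d-1$, and $f$ has minimal type $(q_1,q_2)$ at two primes $\mathfrak p',\mathfrak p''$. Here $\mathrm N\mathfrak p'$ is $1$ modulo $q_1$ and a primitive root modulo $q_2$, while $\mathrm N\mathfrak p''$ is $1$ modulo $q_2$ and a primitive root modulo $q_1$.*
* **(e)** *$r$ is arbitrary and $\ell\nmid B$.*

*Proof.* By Lemma 5.2, it suffices to fix $\lambda$, suppose $k>1$, and find a contradiction. Let $\Gamma$ be the image of $G_K$ in $S_k$. It is transitive. By Proposition 5.3, it is the Galois group of an unramified subextension of $L/K$.

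(a) For $r\le 19$, $K$ has no nontrivial unramified extension [Yam, Appendix].

(b) We use the same numerical input as [Goo, §5.2]. A totally complex field of degree at least $462$ has root discriminant at least $19.98$ [Dia]. Under GRH, one of degree at least $720$ has root discriminant at least $27.98$ [Odl]. The root discriminant of $K$ is less than $19.95$ for $r=23$, and less than $27.65$ for $r=31$.

So the maximal unramified extension of $K$ has degree less than $21$, respectively $24$. Its Galois group has abelianisation of order $3$, respectively $9$, these being the class numbers [Was]. Such a group is a $3$-group or $A_4$. Hence so is $\Gamma$.

If $\ell\neq q_0$, Corollary 5.4 gives an element of $\Gamma$ with a cycle of length $a>k/2$ dividing $q_0-1$. Thus $a>1$ and $3\nmid a$, which forces $\Gamma=A_4$ and $a=2$. Then $k\leq3$, but $A_4$ does not embed in $S_3$.

If $\ell=q_0$, then by (3) the generator of inertia at $\mathfrak p_0$ has a Jordan block of size $q_0-1>n/2$. It preserves every $V_j$, so $m>n/2$, contradicting $k>1$.

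In (c) and (d) we use Goodman's parity idea. The field $K$ has no unramified quadratic extension, so $\Gamma\subseteq A_k$. The $q_3$-lines span $V$, so Frobenius at $\mathfrak p_2$ is a $k$-cycle. Hence $k$ is odd.

(c) The $q_1$-lines and $q_2$-lines at $\mathfrak p_1$ span $V$, so Frobenius there has at most two cycles. An even permutation of an odd number of letters has an odd number of cycles, so it has just one. By Corollary 5.4, $k$ divides $\gcd(q_1-1,q_2-1)$. As $k$ is odd, $k=1$.

(d) At $\mathfrak p'$, the $q_2$-lines occupy a cycle of length $a>k/2$, because $q_2-1>n/2$. The blocks containing a $q_1$-line are fixed. As $a>1$, no block contains lines of both kinds. Hence $am=q_2-1$ and Frobenius is an $a$-cycle, so $a$ is odd.

It follows that $b=k-a=(q_1-1)/m$ is even and positive. At $\mathfrak p''$, the $q_1$-lines occupy a cycle of length at least $b>1$. The same argument shows that Frobenius there is a $b$-cycle. This is an odd permutation, a contradiction.

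(e) We argue with traces, as Serre does for elliptic curves [Ser]. A transitive group on $k>1$ letters contains an element without fixed points. So for one of the chosen primes $w$, Frobenius fixes no block and has trace $0$ on $V$. Since $\ell\nmid B$, we have $w\nmid\ell$. By the Lefschetz formula, the trace is the reduction of $-a_w$ or of its complex conjugate. So $\ell$ divides $\mathrm N_{K/\mathbb Q}(a_w)$, a contradiction. ∎

*Proof of Theorem 1.1.* Impose (Bad), (Ref) and (Irr). At $\pi$, (Bad) follows from the congruences of Lemma 4.5. Auxiliary primes with the required norms exist by Dirichlet's theorem.

For $r\leq19$, use (a). For $r=23$, use (b); a prime $q_0\equiv2\pmod3$ exists between $d/2$ and $d$ because $d/2\geq7$ [Bre]. For $r>23$, use (d). In each case the exceptional primes are the inadmissible ones. Alternatively, (e) applies to every $r$ without further conditions on $f$, once the divisors of $B$ are added to the exceptional set. ∎

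### 6.1 Comparison with Goodman's hypotheses

A polynomial of $v$-degree $q$ or $(q,q')$ in [Goo, §7] has that type in our sense. Indeed, the Newton polygons agree, and $\Delta_v$-regularity makes the side polynomials separable because $v$ does not divide $q$ or $q'$. The default heights give minimal types.

Goodman's congruences at $\pi$ are those of Lemma 4.5. (We read the congruence on $a_0$ modulo $\pi^d$, as in the lemma of [Goo, §4] on which it rests.) So his hypotheses imply (Bad), (Ref) and (Irr). Taking the pair $(q,\mathfrak p)$ of his (Irred II) as our $(q_3,\mathfrak p_2)$, the primes $\ell$ he allows are admissible.

His case (A), and his case (B) with (Prim I), are covered by (a) and (b). His case (B) with (Prim II) is (c) without the condition on the gcd, and is always covered by (e).

**Remark 6.3.** The parity argument of [Goo, §5.2] asserts that Frobenius at $\mathfrak p_1$ has exactly two orbits on the blocks, since $V$ has two irreducible $D_{\mathfrak p_1}$-summands. This only shows that there are at most two. If $k$ divides $q_1-1$ and $q_2-1$, both summands are induced from the unramified extension of degree $k$. So is their sum, and this gives a single orbit.

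For instance, take $r=31$, $d=62$ and $(q_1,q_2,q_3)=(19,43,61)$. The class number is $9$, and the local data at $\mathfrak p_1$ and $\mathfrak p_2$ are compatible with $k=3$. We know no curve for which this occurs, but we cannot exclude it for every admissible $\ell$ from (Prim II) alone. This is the reason for (d) and (e).
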